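# Intrinsic Universality in Self-Assembly at Optimal Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scale needed for intrinsic universality in the two-dimensional abstract Tile Assembly Model. We construct one temperature 2 tile set that simulates every tile assembly system with $n$ tile types, at any temperature and from any finite seed, at scale $O(n\log n)$. The previous bound was $O(n^4\log n)$. We also prove that every universal tile set needs scale $\Omega(n\log n)$, even for directed, locally consistent systems. This answers a question of Doty, Lutz, Patitz, Schweller, Summers and Woods.

The two bounds extend to a tight trade-off: for $2\le b\le n$, the optimal scale for a universal tile set of size $b^{O(1)}$ is $\Theta(n\log n/\log b)$. The lower bound uses a planar refinement of the window movie lemma, in which the number of movies is exponential rather than factorial.

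## 1 Introduction

DNA tiles can be designed so that their local binding rules carry out an algorithm [11, 13]. Winfree's abstract Tile Assembly Model (aTAM) [14, 12] describes this process mathematically. Square tiles join a seed one at a time, in no fixed order, whenever their bonds reach a threshold called the temperature.

A tile set is *intrinsically universal* if a suitable seed makes it reproduce the growth of any other system, with an $m\times m$ block standing for each tile. Doty, Lutz, Patitz, Summers and Woods [5] introduced this notion to self-assembly and built such a tile set for the *locally consistent* systems. Together with Schweller, they later built one for the whole aTAM [4]. Its scale is $m=O(g^4\log g)$ for a system with $g$ glues, which is $O(n^4\log n)$ in terms of the number $n$ of tile types. They asked whether this scale can be decreased, and whether it admits a nontrivial lower bound.

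In this paper we show that the optimal scale is $\Theta(n\log n)$. Since $n\le g^4$, our upper bound is never asymptotically worse than that of [4]. It is smaller by a factor of order $n^3$ when $g=\Theta(n)$. It does not depend on the simulated temperature or seed.

The first ingredient is a small communication network inside each block. A block must combine inputs that arrive in any order, or never, without cutting off a side that still needs an output. We observe that a block which has received all four inputs owes no output, and that its representation function can read the tile from those inputs. The network therefore has to work only when at most three inputs arrive. This allows a fixed layout of constantly many wires and a short correctness proof.

The second ingredient is a bound on the information that can cross a cut. The window movie lemma of Meunier, Patitz, Summers, Theyssier, Winslow and Woods [10] records the order in which glues appear along the cut. For a cut of length $H$ there are $2^{\Theta(H\log H)}$ orders, so counting them gives only $m=\Omega(n)$ for our hard instances. We show that every finite producible assembly in the plane can be grown in an order whose trace on the cut is one of $2^{O(H)}$ possibilities.

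Several ideas come from earlier work. Copying the simulated tile set into every block, and sending probes toward opposite sides, are from [5]. Resolving races by competition for a single cell, and using probes that meet on success and otherwise leave a usable gap, are from [4]. Zig-zag computation and counters are standard [12]. The splicing step of our lower bound is that of [10]. Our count of orders is related to the theorem of Bonamy et al. [3] that directed graphs in a disk induce only exponentially many reachability relations on their boundary vertices. We give a direct proof instead of using that theorem.

Later work on intrinsic universality has mostly varied the model or the simulated class. Temperature 1 cannot simulate the full aTAM [10], and a universal simulator cannot always remain directed on directed systems [7]. Hader, Koch, Patitz and Sharp [6] obtain universality in three dimensions at scale $O(n^2\log(n\tau))$, where $\tau$ is the simulated temperature. Becker, Hader and Patitz [2] give an implemented universal tile set for a subclass of the directed systems, and Becker et al. [1] treat synchronous assembly. We know of no earlier improvement on the scale of [4] for the full two-dimensional model. The background on these questions is surveyed in [15].

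Unlike the tile set of [5], ours is not itself locally consistent, and we make no claim about the probabilities of its nondeterministic choices. We leave open the optimal scale as a function of $g$ alone, and the optimal scale in three dimensions.

## 2 Intrinsic Universality and Scale

A *tile type* is a unit square with a *glue* on each side. A glue is a label together with a nonnegative integer strength. An *assembly* over a finite tile set $T$ is a partial function $\mathbb Z^2\dashrightarrow T$ with nonempty connected domain. Equal abutting glues form a bond of their strength.

A *tile assembly system* is a triple $\mathcal T=(T,\sigma,\tau)$. Here $\tau\ge1$ is the temperature, and the seed $\sigma$ is a finite assembly in which every cut has bond strength at least $\tau$. A tile may attach at an empty cell if its bonds have total strength at least $\tau$. Its other sides may mismatch.

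We write $\alpha\to\beta$ if a finite or infinite sequence of attachments turns $\alpha$ into $\beta$. An assembly $\alpha$ is *producible* if $\sigma\to\alpha$, and *terminal* if it is producible and admits no attachment. A system is *directed* if it has just one terminal assembly. A temperature 2 system is *locally consistent* if every attachment has strength exactly 2 and no positive-strength glue ever abuts a different glue.

Divide the plane into $m\times m$ *blocks*, indexed by $\mathbb Z^2$. A *representation function* $R$ is a partial function from partially filled blocks over a tile set $U$ to $T$. We require that if $R$ is defined on a pattern, then it has the same value on every extension of that pattern. Applying $R$ to every block defines a map $R^*$ on assemblies. A block is *represented* if $R$ is defined on its contents.

We use the definition of simulation from [10], which corrects those of [5, 4]. A system $\mathcal U$ *simulates $\mathcal T$ at scale $m$* if some $R$ satisfies the following conditions.

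- **(S1)** $R^*$ maps the producible assemblies of $\mathcal U$ onto those of $\mathcal T$, and the terminal assemblies onto the terminal assemblies.
- **(S2)** In a producible assembly of $\mathcal U$, every nonempty block is represented or shares a side with a represented block.
- **(S3)** If $\alpha'$ is producible in $\mathcal U$ and $\alpha'\to\beta'$, then $R^*(\alpha')\to R^*(\beta')$.
- **(S4)** Every producible $\alpha$ of $\mathcal T$ has a nonempty set $\Pi$ of producible representatives with the following properties, for every $\beta$ with $\alpha\to\beta$. (a) Every member of $\Pi$ can grow into a representative of $\beta$. (b) Every producible representative of $\alpha$ that can grow into a representative of $\beta$ can itself be grown from a member of $\Pi$.

A tile set $U$ is *intrinsically universal at temperature 2* if from every $\mathcal T$ one can compute a scale, a representation function and a seed $\sigma_{\mathcal T}$ with which $(U,\sigma_{\mathcal T},2)$ simulates $\mathcal T$.

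## 3 An Intrinsically Universal Tile Set of Optimal Scale

**Theorem 3.1 (Main theorem).** *The following hold, with absolute implied constants.*

1. *For every integer $b\ge2$ there is a tile set $U_b$ of size $b^{O(1)}$ that is intrinsically universal at temperature 2 for all tile assembly systems. It simulates every system with $n$ tile types at scale $O(n\lceil\log_b(n+1)\rceil)$.*
2. *For every nonempty tile set $U$ and every $n\ge17$ there is a singly seeded, directed, locally consistent system with at most $n$ tile types whose every simulation by $U$, at any temperature, has scale*
$$\Omega\!\left(\frac{n\log n}{\log(|U|+1)}\right).$$

Taking $b=2$ gives one tile set of scale $O(n\log n)$, and part 2 shows that no fixed tile set does asymptotically better. This section proves part 1, and Section 4 proves part 2. Fix $b$ and a system $\mathcal T=(T,\sigma,\tau)$ with $n=|T|$.

### 3.1 High-Level Overview

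A block has four *doors*, $W,N,E,S$. At each door it either accepts the name of the neighbor's tile or sends out the name of its own. Every name travels with a table describing $T$.

The doors form two *halves*, $\{W,N\}$ and $\{S,E\}$. Each half chooses one of its inputs as its *leader*. The two leaders face each other across a narrow *corridor*. They touch if together they allow a tile to attach, and otherwise they leave a passage wide enough for a tile name.

All other cases are handled by *messengers*. A messenger travels around the corridor and meets the opposite leader at a *latch*. There it either stops that leader and decides the tile, or learns what the leader knows.

We first describe the table and the computations on it. We then specify the network, build it from tiles, and prove it correct.

### 3.2 Construction of the Lookup Table

Put
$$w=c\lceil\log_b(n+1)\rceil,\qquad M=1000nw,\qquad m=\kappa M.$$
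The layout below fixes an absolute constant $\kappa$, independently of $c$. We then choose the absolute constant $c$ so that $b^w>m$. This is possible because $b^w\ge(n+1)2^{(c-1)w/c}$. Tile names, glue numbers and lengths within a block now all fit in $w$ base-$b$ digits.

#### 3.2.1 Reports and results

A *report* is a triple $(d,a,p)$. It says that the neighbor beyond door $d$ represents $a\in T$, and it includes a $w$-digit *preference* $p$.

For a set $K$ of reports from distinct doors, let $\mathrm{Att}(K)$ be the set of tile types that can attach in $\mathcal T$ at a cell with exactly the reported neighbors. Call $K$ *sufficient* if $\mathrm{Att}(K)\ne\emptyset$. Adding reports can only enlarge $\mathrm{Att}(K)$.

For sufficient $K$, take the preference of its first report in the door order $S,E,W,N$. Define $\mathrm{pick}(K)$ to be that preference if it names a member of $\mathrm{Att}(K)$, and the least member of $\mathrm{Att}(K)$ otherwise. A *result* is a message carrying such a value.

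#### 3.2.2 Strips

A *port* is a straight run of exposed glues that spells a word with marked ends. Unless stated otherwise, the glue at one end has strength 2 and the others have strength 1.

A *strip* grows from a port in rows parallel to the port, laid in alternating directions. The first tile of a row binds by one strength 2 glue. Every other tile binds by two strength 1 glues. One comes from its predecessor and carries a finite state. The other comes from the previous row, or from the port, and carries a tape symbol.

Each row is thus one *sweep* of a finite-state transducer over the tape, possibly with guesses. Our tapes have constantly many tracks over alphabets of size $O(b)$, so a strip needs $b^{O(1)}$ tile types.

We use two further operations.

- **Counting.** A number on its own track is decremented in every second sweep. With the finite state supplying a bounded offset, this lets the strip start or stop an activity at a prescribed row.
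- **Printing.** A strip can expose a port at its far end. It can also print a port on either side wall, one symbol per row. To do so it moves a pointer along the tape, and each sweep toward that wall fetches the next two symbols. The port may be printed in either order, with its strong glue at either end.

A strip turns a corner by printing its tape on a side wall during its last rows, where the next strip begins. A chain of strips of width $k$ can therefore follow a prescribed rectilinear route with boundedly many segments, each of length at least $4k$. The segment lengths are stored on the tape. We call such a chain a *wire*. Wires have width $M$, except for *narrow* wires of width $w$ at the corridor.

#### 3.2.3 Encoding of $T$ and the lookup procedure

A *slot* is a pair $(d,a)\in\{W,N\}\times T$. Number the slots $1,\dots,2n$, and put $\lambda=20w$. The table has a $w$-cell field for slot $j$ at tape position $10j\lambda$. These fields fit on a tape of length $M$.

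On separate tracks, the field of $(d,a)$ holds:

- the door $d$ and the name of $a$;
- the numbers of the four glues of $a$;
- sixteen bits saying which sets of sides of $a$ have total strength at least $\tau$;
- constantly many route lengths associated with this slot in Section 3.3.4.

The first $w$ cells of the tape hold the remaining route lengths and constantly many registers. Every wire of width $M$ carries the whole table, and its message is in the registers. The temperature enters only through the sixteen bits.

**Lemma 3.2.** *Given the table and at most four reports $K$, a strip can decide whether $K$ is sufficient, and if so compute $\mathrm{pick}(K)$, in $O(w)$ sweeps.*

*Proof.* A sweep can carry one digit of a register past all fields and compare it with the corresponding digit of each. Hence $O(w)$ sweeps compare a register with all fields simultaneously. In the same way, $O(w)$ sweeps copy a track of a marked field to a register, or the reverse.

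For each report, find a field of the reported tile and copy the glue that faces the block. Compare this glue with the appropriate glue of every field, and record the matches. The sixteen bits then mark the members of $\mathrm{Att}(K)$. One more comparison tests the preference. Copy out either the preferred name or the least marked name, listing the fields in order of tile name. ∎

### 3.3 Supertile Design

#### 3.3.1 Networks

A *network* is a finite plane graph whose edges are directed wires. Each wire carries at most one message, with an arbitrary delay. There are three basic nodes.

- A **box** has one input. It sends messages, computed from its input and possibly a guess, on some of its outputs. A fork is a special case.
- A **join** has two inputs that are consecutive in the cyclic order. It acts as a box once both have arrived.
- A **race** has two inputs and two outputs, alternating in the cyclic order. It selects the first input to arrive. It sends that message, with the identity of the winner, on both outputs.

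A **merge** is a race with one output omitted. A **crossing** is a merge followed by a box that sends the winner onward in its original direction. Thus, whenever two wires cross in our drawing, *the first message passes and the second is stopped*.

A *run* is a possible history of the network. It is *complete* if every message sent has been delivered and processed. The corridor is one additional node, specified next.

#### 3.3.2 Components

Write each door as a pair $(s,h)$ of signs, its *side* and its *half*:
$$W=(-,+),\qquad N=(+,+),\qquad E=(+,-),\qquad S=(-,-).$$

**Gates.** Each door has a race between the name arriving from the neighbor and a result arriving from inside. If the name wins, the door is *entered*: a box guesses a preference and issues a report. If the result wins, it is sent out to the neighbor.

**Pair units.** Each half has a pair unit that receives the reports of its two doors and chooses one as the *leader*. It can choose an available report *directly*. If both reports are available, it can instead choose either one *by a tie*.

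A leader is *solo* if it was chosen directly and is sufficient by itself. If the leader is not solo and the other door $(s,h)$ is also entered, the unit sends a *pair messenger* on side $s$. This messenger contains both reports, with the leader marked.

To build the unit, fork each input into three branches. The two innermost branches enter a join, which guesses one report; this is the tie. Merge its output with the two neighboring branches to obtain the leader. Fork the leader into three. Its outer branches meet the two remaining input branches in joins, which produce the messengers. No wires cross, and the outputs lie in the order left messenger, leader, right messenger.

**Latches.** A latch receives a messenger carrying a set $K$ of reports from one half, and the leader $v$ of the other half. It has a *near* result output on the messenger's side and a *far* result output on the opposite side. It also has an output for passing on the leader and an output for a *request*. Only a sufficient messenger competes with the leader.

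- **(L1)** If the messenger wins, the leader is stopped, and $\mathrm{pick}(K)$ is sent on both result outputs.
- **(L2)** Otherwise the leader, when it arrives, is passed on. Once both inputs have arrived, and if $K\cup\{v\}$ is sufficient, $\mathrm{pick}(K\cup\{v\})$ is sent on the near output. If in addition the two leaders are insufficient together, the latch sends a request. The request contains this result and the slot of the leader of half $+$.

To build a latch, fork the messenger into three branches. The middle branch is used only if $K$ is sufficient, and it races with the leader. On each side of the race, the output is inspected by a box. If the leader won, the box forwards it to a join with the remaining messenger branch on that side.

On one side, the output of that join is merged with the result of (L1), giving the near output. On the other side, the join gives the request, and the box also supplies the onward leader and the far result. No wires cross. The cyclic order of the terminals is: messenger, request, onward leader, far result, incoming leader, near result.

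**The corridor.** The corridor receives the leaders $u$ and $v$ of halves $+$ and $-$. On each side it has a request input and a result output.

- **(C1)** If both leaders arrive and $\{u,v\}$ is sufficient, it sends $\mathrm{pick}(\{u,v\})$ on both sides.
- **(C2)** A request on side $s$ causes its result to be sent on side $-s$, once the leader of half $s$ has arrived.

It sends nothing else. By (L2), requests exist only when $\{u,v\}$ is insufficient, so (C1) and (C2) never both apply.

#### 3.3.3 Layout

The following coordinates specify the drawing, with nodes regarded as small disks. Put $\nu(+)=4$ and $\nu(-)=5$.

1. The corridor is at the origin. The gate $(s,h)$ is at $(7s,8h)$. Its report travels along $y=8h$ to the pair unit at $(0,7h)$.
2. The leader of half $h$ travels along the $y$-axis toward the corridor. It meets two *pair latches*, at $(0,5h)$ and $(0,4h)$, and a *solo latch* at $(0,3h)$. It then passes through a box at $(0,2h)$.
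3. If the leader is solo, that box also sends a *solo messenger* containing its report. The route is
$$(0,2h),\quad(2h,2h),\quad(2h,-3h),\quad(0,-3h).$$
4. The pair messenger of half $h$ on side $s$ has the route
$$(0,7h),\quad(s\nu(h),7h),\quad(s\nu(h),-h\nu(s)),\quad(0,-h\nu(s)).$$
5. The request from that messenger's latch runs toward the corridor along $x=s$. The two requests on a side are merged before entering the corridor. Solo latches never send requests.
6. Results travel on horizontal *result lines* to $x=\pm6$. Those of the corridor have height $0$. Those of a latch at $(0,y)$ have height $y+\tfrac12\operatorname{sgn}y$.
7. All result lines on side $s$ are merged into one *bus*, which forks to the two gates on that side.

```
W-----------------Y-----------------------N
|                 |\------------.         |
|   +=============L=============x=====+   |
|   |       .----/|             |     |   |
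|   |       |     B-------.     |     |   |
|   |       |     |       |     |     |   |
+===+=======x=====C=======x=====x=====+===+
|   |       |     |\...   |     |     |   |
|   |       '-----B   :   |     |     |   |
|   |             |/--x---'     |     |   |
|   +=============L===x=========x=====+   |
|   |             |/..:         |     |   |
|   +=============L-------------'     |   |
|                 |\==================+   |
S-----------------Y-----------------------E
```

*Figure 1. The network, showing both solo messengers and one of the four pair messengers. Y is a pair unit, L a latch, B a box, C the corridor, and x a crossing. Result lines are doubled and the request is dotted. The other three pair messengers and their latches are omitted.*

The coordinates give the following facts.

- **(X1)** Leaders, reports and buses cross nothing. Result lines do not cross one another.
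- **(X2)** A solo messenger crosses only requests and the corridor's result line on its own side.
- **(X3)** A pair messenger crosses only other pair messengers and result lines on its own side. It crosses each result line at most once, and never one of its own latch.
- **(X4)** A request crosses only solo messengers and result lines on its own side, and never one of its own latch.

Each gate also has an incoming and an outgoing wire, drawn to its side of the block without crossings. The outgoing wire is the one next to the bus in the cyclic order at the gate. Opposite gates are related by a half turn, so their two wires occur in the same clockwise order along the block boundary. We can therefore align every outgoing wire with the incoming wire of the neighboring block.

#### 3.3.4 Building the network from tiles

**Boxes and joins.** A box is a strip that computes and then prints its output ports. For a join, two wires end in adjacent collinear ports, and a single strip starts on both. Only the outer end of the first port has a strong glue. The first row cannot finish until both ports are complete. The strip then collects the registers and acts as a box. By Lemma 3.2, all these computations take $O(w)$ sweeps.

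**Races.** Use local tile coordinates with a *lock cell* at the origin. The first input grows south in columns $-M,\dots,-1$ and ends in row $0$. It exposes its message twice, using only strength 1 glues: on its south end, and on its east wall in rows $1,\dots,M$. Its corner tile at $(-1,0)$ presents a strength 2 glue to the lock cell. The second input is the same after a half turn about the origin.

There are two lock tiles, one for each strong glue, and only one can be placed. If the first input wins, its lock tile starts two strips.

- One has its first row in column $0$, along the winner's east wall, and grows east.
- The other starts through a connecting tile at $(0,-1)$. Its first row lies under the winner's south end, and it grows south.

The first tile of each strip binds cooperatively to the port and to the lock or connecting tile. The strips lie in the quadrants $\{x\ge0,y\ge1\}$ and $\{x\le0,y\le-1\}$, which neither input meets. If the second input wins, the rotated construction is used. In each quadrant, the two alternatives are routed to a common port. Their routes may overlap because only one of them grows.

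**The corridor.** Here we measure lengths in units of $\lambda=20w$. Routes are specified up to the offsets of at most $w$ tiles needed to align ports. Slot $j$ has its *contact cell* at $(10j,0)$.

The leader $u$ enters a horizontal strip whose lower wall is at height $6$. This strip prints one narrow port, at the slot of $u$. From that port a narrow *needle* descends to the contact cell.

The leader $v$ enters a horizontal strip whose upper wall is at height $-6$. For each slot $j$, regarded as a report, the strip tests whether $\{j,v\}$ is sufficient. If so, it writes $\mathrm{pick}(\{j,v\})$ into field $j$. This value is well defined because it uses the preference of $v$. The $2n$ lookups take $O(nw)=O(M)$ sweeps. The strip then prints the successful fields as narrow ports. From each, a narrow *tooth* rises to its contact cell, carrying the result and the route lengths for that slot.

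At a contact cell, the needle and tooth are arranged as the first and second inputs of a race of width $w$. Their corner glues, however, have strength 1, and there is a single lock tile that needs both. This tile starts the two strips that read the tooth.

One of these rises beside the needle to height $2$ and runs east. The other goes one unit west, rises to height $4$, and runs west. Both pass above all teeth, and neither meets the only needle. They carry the result required by (C1).

For a request, a box looks up the route lengths for the slot $j$ of $u$ and starts a narrow wire.

- An eastbound request travels at height $2$. Between abscissas $10j-4$ and $10j+4$ it makes a rectangular dip to height $-4$.
- A westbound request travels at height $4$. Between abscissas $10j+2$ and $10j-2$ it makes a rectangular dip to height $-2$.

The two routes are disjoint, and both avoid the needle. They also avoid all teeth, because a request implies that slot $j$ has no tooth.

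At each end of the corridor, the contact route and the outgoing request route finish at a common port. At most one of the two grows. At the west end the outgoing lane is the upper one, and we join it with a branch of $u$. At the east end it is the lower one, and we join it with a branch of $v$. These joins restore the full table and complete the implementation of (C1) and (C2).

**Lemma 3.3.** *The network can be implemented in a block of side $m=\kappa M$ by a tile set of size $b^{O(1)}$ that is independent of $\mathcal T$. Growth in a block follows a run of the network, and every run can be realized by attachments in that block. When no further attachment is possible in the block, the run is complete.*

Here a name counts as having arrived at a door when the first row of the incoming wire is complete.

*Proof.* The network has constantly many nodes, each fitting in a square of side $O(M)$. Draw it rectilinearly on a grid of constant size, preserving the cyclic orders at the nodes, and enlarge the drawing by a sufficiently large multiple of $M$. This fixes $\kappa$. Each outgoing wire ends in an *exit strip* of more than one row, whose final port lies on the block boundary.

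There are constantly many strips, apart from the choice of slot. Give each its own copy of the strip tiles and glues, using the same copies for all slots and all blocks. Port glues belong to the strip that reads them. All dependence on $\mathcal T$ is in the tape contents, so the tile set has the stated size and is independent of $\mathcal T$.

Every tile type has designated input sides of total strength exactly 2. Choose the labels so that an output glue matches only input sides. By induction, every attached tile uses all its input sides, and no input glue is ever exposed. Thus every attachment either starts a strip from its port, continues a strip at its tip, or places an intended lock or connecting tile.

Two strips that can occur in the same run occupy disjoint cells. Hence no strip is blocked, and the only competition between wires is at lock cells. Each node therefore has its specified behavior. Strips can be paused arbitrarily, which realizes all delays. ∎

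### 3.4 Correctness of the Network

For a run, let $P$ be the set of reports of its entered doors.

**Lemma 3.4 (Safety).** *Every result equals $\mathrm{pick}(K)$ for some sufficient $K\subseteq P$. All results that win gates are equal.*

*Proof.* The first statement follows from (L1), (L2), (C1) and (C2). If two gates are won by results, then $|P|\le2$. We show that in this case all results in the run are equal. This is immediate for $|P|\le1$.

Let $|P|=2$. A result other than $\mathrm{pick}(P)$ must come from a single report. It therefore comes from (L1), applied to a solo messenger. The half that sent this messenger sends no pair messenger. The other half has at most one entered door, so it sends none either. Its leader, if any, is stopped at the solo latch, before it can launch a messenger or reach the corridor. Thus this latch is the only source of results. ∎

**Lemma 3.5 (Progress).** *In a complete run with $P$ sufficient and $|P|\le3$, both buses carry a result. Consequently, every gate that is not entered is won by a result.*

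*Proof.* Call the rectangle $|x|\le3$, $|y|\le\tfrac{15}{4}$ the *core*. It contains the corridor, the solo messengers and the solo latches. Say that the core is *enabled* if a solo leader reaches it, or if both leaders reach it and are sufficient together. Apart from relaying a request, the core produces results only when it is enabled.

*Claim: if the core is enabled, a result leaves it on each side.*

The leaders are then sufficient, so there are no requests. If a solo messenger wins its latch, (L1) sends results both ways. By (X1) and (X2), nothing in the core stops them.

Suppose that no solo messenger wins. Then every leader that reaches the core also reaches the corridor. If there were only one such leader, it would be solo. Its messenger would meet no traffic and would win its latch, a contradiction. So both leaders reach the corridor, and (C1) sends results both ways.

Within the core, the result on side $s$ can be stopped only by the solo messenger on that side. In that event the messenger continues to its latch, and (L2) sends a near result on side $s$. This proves the claim.

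Since $|P|\le3$, at most one pair messenger is sent. Suppose first that none is sent. Then every leader reaches the core. If a leader is solo, the core is enabled. If none is solo, each half has at most one entered door, and neither report is sufficient alone. So $P$ consists of two leaders that are sufficient together, and again the core is enabled. The results given by the claim reach both buses.

Now suppose that a pair messenger carrying $K$ is sent on side $s$. Nothing outside the core can stop a result on side $-s$. There are three cases.

*Case 1: the messenger is stopped at a crossing.* No pair latch receives a messenger, so there are no requests and no results from pair latches. By (X3), the messenger was stopped by a result from the core, which is therefore enabled. That result has passed the only pair messenger and reaches bus $s$. The claim supplies bus $-s$.

*Case 2: the messenger wins its latch.* By (L1), results are sent both ways. No request is sent, so by (X1)–(X3) both results reach their buses.

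*Case 3: the messenger reaches its latch but does not win.* The other half has a leader $v$. Otherwise $K=P$ would be sufficient, and the messenger would win. Thus $K\cup\{v\}=P$. By (L2), the latch sends a near result, and by (X3) and (X4) it reaches bus $s$.

Both leaders reach the core. If they are sufficient together, the claim supplies bus $-s$. Otherwise neither is solo, both reach the corridor, and the latch sends a request. The lines that this request crosses are silent: there is no solo messenger, no other pair messenger, and no result from the core on side $s$. So the request arrives, and (C2) supplies bus $-s$. ∎

The next lemma shows that the network can choose every legal tile, even when a smaller set of neighbors would already permit a different one.

**Lemma 3.6 (Choice).** *Suppose that names arrive at one, two or three doors, and that $t$ can attach next to these neighbors. Then there is a run in which $t$ wins a gate.*

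*Proof.* Let all these doors be entered, each with preference $t$. Then $\mathrm{pick}(P)=t$.

If $|P|=1$, every result is $t$. If $P$ consists of the two doors of one half, choose its leader by a tie. If $P$ has one door in each half, move both leaders to the corridor before any messenger moves. In these last two cases no solo messenger wins a latch, so again every result is $t$. In all three cases, complete the run and apply Lemma 3.5.

If $|P|=3$, let the missing door be on side $s$. In the half with two reports, use a tie to choose the door on side $-s$ as leader. The pair messenger then travels on side $s$. Move the other leader through that messenger's latch, and hold both leaders outside the core. Now move the messenger to its latch. By (L2), it produces the near result $\mathrm{pick}(P)=t$. Move this result along bus $s$ to the missing gate. ∎

### 3.5 Proof of the Upper Bound

**The seed.** Replace each tile of $\sigma$ by a completely filled block of special seed tiles. Join all adjacent seed tiles by strength 2 glues used nowhere else. Along one interior row of each block, let these glues spell the name of its tile. On each side facing a non-seed block, expose an exit port carrying that name and the table. All other exterior glues have strength 0.

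This seed $\sigma_{\mathcal T}$ is stable at temperature 2 and uses $b^{O(1)}$ further tile types. Those types cannot attach during growth, because no glue that matches them is ever exposed. Let $U_b$ consist of these types and those of Lemma 3.3.

**The representation function.** Call a block pattern *local* if it can be grown inside a non-seed block from complete first rows of incoming wires at some of the doors. Each such row must carry the table and a tile name. A local pattern *certifies* $t$ in either of two cases:

- it contains the complete first row of an exit strip carrying $t$;
- it contains complete reports $P$ from all four doors, $P$ is sufficient, and $\mathrm{pick}(P)=t$.

The cases exclude each other, since an entered door sends nothing out. By Lemma 3.4, a local pattern certifies at most one tile.

Let $R$ have value $t$ on the seed blocks for $t$, and on every extension of a local pattern that certifies $t$. This is well defined. If two local patterns have a common extension, their union is local: grow the first, then add the missing tiles of the second in their original order. The two patterns therefore cannot certify different tiles. Seed blocks are full and use separate tile types, so they cause no conflict. The function $R$ is preserved under extension, and both $R$ and $\sigma_{\mathcal T}$ are computable from $\mathcal T$.

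**Conditions (S2) and (S3).** Growth crosses a block boundary only at an exit port. A block with such a port is already represented, and the port carries the tile that it represents. This gives (S2), and shows that every report is truthful.

When a block first becomes represented, its tile lies in $\mathrm{Att}(K)$ for a set $K$ of its reports. This follows from Lemma 3.4 or from the four-report rule. The tile can therefore attach in $\mathcal T$. This gives (S3), and shows that $R^*$ maps producible assemblies to producible assemblies.

The remaining conditions use the following fact.

> **(∗)** If a represented block $q$ is adjacent to an unrepresented block $p$, then attachments within $q$ alone can complete an exit port toward $p$.

For a seed block the port is already present. Otherwise, the door of $q$ facing $p$ has not been entered, because $p$ has no exit port. So $q$ is represented through an exit strip, and its reports are sufficient by Lemma 3.4. Grow $q$ until no attachment within it is possible. The door facing $p$ is still not entered, and Lemma 3.5 gives the port.

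**Condition (S4).** Let $\Pi(\alpha)$ consist of the producible representatives of $\alpha$ that have no tiles in unrepresented blocks. Take $\alpha'\in\Pi(\alpha)$, and suppose that $t$ can attach to $\alpha$ at $p$.

Use (∗) to complete the ports of all represented neighbors of $p$. If there are four, let all four doors be entered with preference $t$. If there are fewer, realize the run of Lemma 3.6 and grow the outgoing wire through the first row of its exit strip. In both cases $p$ now represents $t$, and no tile has been placed in any other unrepresented block.

Repeating this step, and taking a union for an infinite sequence, proves (a). Starting from $\sigma_{\mathcal T}$ also shows that $\Pi(\alpha)$ is nonempty for every producible $\alpha$.

For (b), take any producible representative of $\alpha$ and delete the tiles in its unrepresented blocks. Those blocks have no exit ports, so no remaining tile needed a deleted tile in order to attach. What remains is therefore a member of $\Pi(\alpha)$. Replaying the deleted attachments in order recovers the original assembly.

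**Condition (S1).** Only the statement about terminal assemblies remains. Let $\alpha'$ be terminal, and suppose that a tile can attach to $R^*(\alpha')$ at $p$. By (∗), names have arrived at $p$ from all its represented neighbors.

No result has won a gate of $p$, since an exit strip would then have grown. So all these doors are entered, and their reports are sufficient. If there are four, the four-report rule represents $p$. If there are fewer, Lemma 3.5 gives a result that wins a gate. Both are contradictions, so $R^*(\alpha')$ is terminal.

Conversely, take a producible representative of a terminal assembly $\alpha$ and grow it to a terminal assembly. By (S3), it still represents $\alpha$.

The scale is $m=\kappa M=O(n\lceil\log_b(n+1)\rceil)$. This proves part 1 of Theorem 3.1. ∎

## 4 A Matching Lower Bound

We first bound the information that passes through a vertical cut. We then give $2^{\Omega(n\log n)}$ systems that any simulator must distinguish across a cut of length $3m$.

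### 4.1 A Planar Window Movie Lemma

Fix a tile set $U$, a temperature, and the band $Z=\{-1,0\}\times\{1,\dots,H\}$. Call a pair $(\sigma,\alpha)$ *admissible* if:

- the seed $\sigma$ lies in $x<-1$;
- $\alpha$ is a finite assembly producible from $\sigma$;
- every tile of $\alpha$ in columns $-1$ and $0$ lies in $Z$.

**Lemma 4.1.** *Admissible pairs can be assigned signatures from a set of size at most $\bigl(2^{16}(|U|+1)^2\bigr)^H$ with the following property. If $(\sigma,\alpha)$ and $(\sigma',\alpha')$ have the same signature, then the assembly equal to $\alpha$ on $x<0$ and to $\alpha'$ on $x\ge0$ is producible from $\sigma$.*

*Proof.* We choose a special order of attachment, count its possible traces on $Z$, and then splice.

*Choosing the order.* List the seed cells so that each except the first, $\rho$, is adjacent to an earlier one. Follow them by the other cells of $\alpha$ in some order of attachment. Direct every grid edge between occupied cells from the earlier cell to the later one.

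This graph is acyclic, and every cell is reachable from $\rho$. Any topological order, with the seed cells skipped, is a valid order of attachment. Indeed, every tile still has all the neighbors that it had when it originally attached.

Run a depth-first search from $\rho$. At each cell, try the outgoing edges in clockwise order, starting just after the edge to its parent. At $\rho$, start anywhere. In an acyclic graph, the reverse of the finishing order of a depth-first search is a topological order. Use this order to assemble $\alpha$. The *signature* consists of the contents of $Z$ and the resulting order on its occupied cells.

*Counting the orders.* Let $\Theta$ be the search tree, drawn through the cell centers. Divide each occupied cell into four quarter-cells. The clockwise contour of $\Theta$ is a simple closed curve $\Gamma$ that visits each quarter-cell once. It goes clockwise around a cell and detours into a neighbor whenever it meets a tree edge.

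The search visits children in this same clockwise order. Hence, when $\Gamma$ is followed from the start of the search at $\rho$, the cells of $Z$ finish in the order in which their last quarter-cells are visited.

For each cell of $Z$, record either that it is empty or which of its four edges belong to $\Theta$. There are at most $17^{2H}$ possibilities. This record determines the directed pieces of $\Gamma$ within $Z$.

The curve can leave $Z$ only through its left and right sides, at no more than $2H$ points on each. Its remaining pieces are disjoint arcs in the two half-planes beside $Z$. They pair those points in two noncrossing matchings. By the Catalan bound, there are at most $4^H$ choices for each matching.

These data determine the cyclic order in which $\Gamma$ visits the quarter-cells of $Z$. There are at most $8H$ choices for the first one visited. The number of possible finishing orders is therefore at most
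$$17^{2H}\cdot16^H\cdot8H\le2^{16H}.$$
There are at most $(|U|+1)^{2H}$ possible contents of $Z$, which gives the stated bound.

*Splicing.* Suppose that the signatures agree. The two chosen sequences place the same tiles in $Z$ in the same order. Cut both sequences at these attachments.

In each resulting interval, first perform the attachments of $\alpha$ in $x<-1$, and then those of $\alpha'$ in $x>0$. Then make the next attachment in $Z$, if there is one. Every tile in $x<0$ sees the same neighbors as in the sequence for $\alpha$. Every tile in $x\ge0$ sees the same neighbors as in the sequence for $\alpha'$. All attachments are therefore valid. ∎

### 4.2 Proof of the Lower Bound

Put $k=\lfloor(n-5)/6\rfloor\ge2$. For each $\ell=(\ell_1,\dots,\ell_k)\in\{1,\dots,k\}^k$, define a temperature 2 system $\mathcal T_\ell$ in which all non-null glues have strength 2.

A seed tile at the origin grows a horizontal line of $4k+5$ distinct tile types, ending at $(4k+4,0)$. For $1\le i\le k$, the tile at $(4i+4,0)$ has north glue $\gamma_{2\ell_i}$. There are $2k$ further tile types. The $j$th has south glue $\gamma_j$ and north glue $\gamma_{j-1}$, where $\gamma_0$ is null. All unspecified glues are null.

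The system has $6k+5\le n$ tile types, and it is directed and locally consistent. Its terminal assembly is a comb with a column of height $2\ell_i$ above $(4i+4,0)$.

If $U$ cannot simulate some $\mathcal T_\ell$, that system proves the statement. Otherwise, suppose that every $\mathcal T_\ell$ has a simulation at scale at most $\mu$. Fix one for each $\ell$, with scale $m_\ell$ and seed $\sigma_\ell$. Choose a producible assembly $\alpha_\ell$ that represents the whole comb. By (S2), it is finite.

By (S1), the seed $\sigma_\ell$ is contained in an assembly that represents only the seed tile of $\mathcal T_\ell$. By (S2), it lies in block columns at most $1$. Also by (S2), the tiles of $\alpha_\ell$ in block columns $2$ and $3$ lie in block rows $-1,0,1$. Thus, after a translation, $(\sigma_\ell,\alpha_\ell)$ is admissible for the band of height $3m_\ell$ in tile columns $3m_\ell-1$ and $3m_\ell$.

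The simulations may use different temperatures. There are at most $16|U|$ sums of strengths over sets of sides of tiles in $U$. The temperatures therefore fall into at most $16|U|+1$ classes, each permitting exactly the same attachments.

We claim that distinct $\ell$ and $\ell'$ cannot have the same scale, temperature class and signature. Suppose that they do. After exchanging them if necessary, $\ell'_i>\ell_i$ for some $i$.

By Lemma 4.1, the simulator for $\mathcal T_\ell$ can produce the entire part of $\alpha_{\ell'}$ to the right of the cut. That part contains a tile in block $(4i+4,2\ell'_i)$. Indeed, this block is represented, and the empty pattern cannot be represented, since then every block would be. But this block is at distance at least $2$ in the maximum norm from the comb of $\mathcal T_\ell$. This contradicts (S1) and (S2), and proves the claim.

Counting now gives
$$k^k\le\mu\,(16|U|+1)\,\bigl(2^{16}(|U|+1)^2\bigr)^{3\mu}.$$
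Taking logarithms yields $k\log k=O\bigl(\mu\log(|U|+1)\bigr)$. Since $k=\Theta(n)$, some $\mathcal T_\ell$ requires scale $\Omega\bigl(n\log n/\log(|U|+1)\bigr)$. This proves part 2 of Theorem 3.1. ∎
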